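\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title{Smooth implosions in every odd resonance window\\ for nearly monatomic gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Resonances at the sonic point divide the similarity exponents of radial implosions for the 3D isentropic Euler equations into windows $(r_n,r_{n+1})$. Buckmaster, Cao-Labora and G\'omez-Serrano found a smooth profile in the window $n=3$ and conjectured that their construction works for every odd $n\ge3$. For all adiabatic exponents $\gamma$ in an open interval containing the monatomic value $\frac53$, we prove that every odd window with $n\geq 3$ contains a smooth profile, and that no other window and no resonance does. For every $\gamma>1$, we show that $n=3$ is the first window containing a profile. The main step is to continue a saddle separatrix to a self-map of the upper half-plane.
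\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study which similarity exponents occur among the smooth radial implosions of the 3D isentropic Euler equations
\begin{equation}\label{eq:Euler}
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\tfrac1\gamma\nabla\rho^\gamma=0,\qquad \partial_t\rho+\operatorname{div}(\rho u)=0,
\end{equation}
with velocity $u$, density $\rho$ and adiabatic exponent $\gamma>1$.

\subsection{Background}

\subsubsection{Self-similar implosion}

Guderley's classical implosions \cite{Gu} contain a shock. The first smooth ones are due to Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS1}, who used them to obtain blow-up for the compressible Navier--Stokes equations \cite{MRRS2}. See \cite{CGSS} for non-radial perturbations, \cite{Bi,CRS} for instabilities, and \cite{CSV} for non-isentropic implosions.

Put $\ell=\frac2{\gamma-1}$ and $\xi=\log\big(R/(T-t)^{1/r}\big)$, where $R$ is the radius and $r>1$. The radial ansatz
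\[
u=-\frac{R}{r(T-t)}\,w(\xi),\qquad \rho^{\gamma-1}=\Big(\frac{R}{r(T-t)}\Big)^2v(\xi)
\]
turns \eqref{eq:Euler} into
\begin{equation}\label{eq:ODE}
\Delta\frac{dw}{d\xi}=-(p-Lv),\qquad \Delta\frac{dv}{d\xi}=-2v(q-v),\qquad \Delta=(1-w)^2-v,
\end{equation}
where
\[
p=w(1-w)(r-w),\qquad L=3w-\ell(r-1),\qquad q=(1-w)(r-w)+\tfrac1\ell\, w(2w+r-3).
\]
A \emph{profile} is a $C^\infty$ solution of \eqref{eq:ODE} on $\R$ which tends to $P_\infty=(0,0)$ as $\xi\to\infty$, and for which $(u,\rho)$ is smooth with $\rho>0$ on all of $\R^3$. As in \cite{BCG}, we work in the range $1<r<r^*$, where
\[
r^*=\frac{\ell+3}{\ell+\sqrt3}\quad(\ell\le3),\qquad r^*=1+\frac2{(1+\sqrt\ell)^2}\quad(\ell\ge3).
\]

\subsubsection{Resonance windows}

A profile starts from a point $P_0$ at $v=\infty$ and crosses the sonic curve $\Delta=0$ at a node $P_s$. Let $k(r)>1$ be the ratio of the eigenvalues at this node. By \cite[Lemma 2.1]{BCG}, $k$ is an increasing bijection from $[1,r^*)$ to $[1,\infty)$. The \emph{resonances} $r_n$ are defined by $k(r_n)=n$, and we call $(r_n,r_{n+1})$ the $n$-th \emph{window}. For $\gamma=\frac53$ one has \cite{BCG2}
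\[
k=\frac{2-r+\sqrt{2r-2}}{2-r-\sqrt{2r-2}},\qquad r_3=6-2\sqrt6,\qquad r^*=3-\sqrt3 .
\]

The profiles of \cite{MRRS1} lie in windows with $n$ large, for $\gamma\neq\frac53$ satisfying a non-degeneracy condition. Buckmaster, Cao-Labora and G\'omez-Serrano \cite{BCG} found a profile in the window $n=3$ for every $\gamma>1$, and in all sufficiently large odd windows for $\gamma=\frac75$. Shao, Wang, Wei and Zhang \cite{SWWZ} treated large $n$ for $\gamma=\frac53$. These last two works are computer-assisted.

In \cite[Section 3, footnote 1]{BCG2} it is conjectured that the construction of \cite{BCG} works for every $\gamma>1$ and every odd $n$; see also \cite[Section 1.4]{BCG}, where $n\ge3$. This leads to two questions:
\begin{enumerate}
\item Does every odd window with $n\ge3$ contain a profile?
\item Are there profiles anywhere else?
\end{enumerate}

\subsection{Main results}

\begin{theorem}\label{th:main}
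There is an open interval $J\ni\frac53$ such that the following holds for every $\gamma\in J$.
\begin{enumerate}
\item For every odd $n\ge3$, a profile exists for at least one, and at most finitely many, $r\in(r_n,r_{n+1})$.
\item There is no profile for any $r\in(1,r^*)$ outside these windows.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:parity}
Let $\gamma\in J$, $n\ge3$ and $r\in(r_n,r_{n+1})$. The analytic solution through $P_s$ in the slow direction continues to $P_\infty$ if $n$ is odd, and breaks down on the sonic curve if $n$ is even. For $r=r_n$ there is no such analytic solution.
\end{theorem}

\begin{theorem}\label{th:first}
For every $\gamma>1$ there is no profile with $1<r<r_3$. Thus the window in \cite[Theorem 1.1]{BCG} is the first one that contains a profile.
\end{theorem}

\begin{remark}
The interval $J$ is the same for all $n$, but it is not explicit. We do not settle the conjecture for $\gamma\notin J$, and we do not prove uniqueness within a window. The only computer-assisted fact we quote is the monotonicity of $k$, which is needed to define the windows and is elementary for $\gamma=\frac53$.
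\end{remark}

\subsection{The phase of the separatrix}

The works above estimate Taylor coefficients at $P_s$. We instead compare two solutions that exist for every $r$: the orbit $v_0$ from $P_0$, and the separatrix $v_-$ that reaches $P_s$ from the other side. With $x=w(P_s)-w$, their continuations to $\im x\geq0$ satisfy $v_0-v_-\sim Ix^k$ for a complex number $I$. If $I\ne0$, a profile exists exactly when $Ie^{i\pi k}$ is negative. Theorems \ref{th:main} and \ref{th:parity} then reduce to the inequality $\im I<0$.

For $\gamma=\frac53$, we pass to the quotient by an involution of the phase plane, suggested by the classical pseudo-conformal symmetry of the monatomic gas (see \cite{Se}). In the quotient, the separatrix and an explicit transform of it both map the upper half-plane to itself. This gives $\im I<0$ for all $r$ at once. A uniform analysis as $r\to r^*$ extends the inequality to nearby $\gamma$.

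The real phase portrait used below goes back to \cite{Gu,MRRS1}. Continuing a separatrix around a nearby node is a standard idea in the theory of unfolded saddle-nodes; see Rousseau and Teyssier \cite{RT} and Klime\v s \cite{Kl}. Kristiansen and Szmolyan \cite{KS} obtain a parity rule like Theorem \ref{th:parity} for a class of such unfoldings, for large $n$ and under a non-degeneracy assumption.

\subsection{Organization of the paper}

Sections \ref{sec:node} and \ref{sec:outside} describe the flow and define $I$. Section \ref{sec:low} proves Theorem \ref{th:first}. Section \ref{sec:mono} treats $\gamma=\frac53$, and Section \ref{sec:limit} treats the limit $r\to r^*$. Theorems \ref{th:main} and \ref{th:parity} are proved in Section \ref{sec:proofs}. Appendix \ref{sec:aux} contains two computations.

\section{The flow around $P_s$ and $P_0$}\label{sec:node}

\subsection{Stationary points}

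The orbits of \eqref{eq:ODE} are those of
\begin{equation}\label{eq:field}
\dot w=p-Lv,\qquad \dot v=2v(q-v),
\end{equation}
run forward where $\Delta<0$ and backward where $\Delta>0$. Let $w_s\le\bar w_s$ be the roots of $(r-1)(w+\ell(1-w))-2w(1-w)$, and put $w_0=\ell(r-1)/3$ and $w_e=\ell r/(\ell+3)$. Then
\begin{gather}
q=(1-w)^2+\tfrac2\ell(w-w_s)(w-\bar w_s),\qquad
K:=p-Lq=2\big(1+\tfrac3\ell\big)(w_s-w)(\bar w_s-w)(w_e-w),\label{eq:qK}\\
2w_s\bar w_s=\ell(r-1),\qquad 2(1-w_s)(1-\bar w_s)=r-1.\label{eq:vieta}
\end{gather}
For $0<r-1<2/(1+\sqrt\ell)^2$ we have $w_0<w_s<\bar w_s<1$. The number $w_e$ equals one of these two roots only at $r=(\ell+3)/(\ell+\sqrt3)$, where it is the smaller root if $\ell<3$ and the larger if $\ell>3$. Hence $w_s<w_-:=\min(\bar w_s,w_e)$ for $r<r^*$.

The stationary points with $v>0$ are the points $P_s,\bar P_s,P_e$ of the curve $v=q$ over $w_s,\bar w_s,w_e$. At each, the Jacobian of \eqref{eq:field} has
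\begin{equation}\label{eq:jac}
\text{trace}=L\,(p/L)'-2v,\qquad \det=-2vK'.
\end{equation}
The function $p/L$ decreases on $(w_0,1)$, being a product of positive decreasing factors. At $w_-$ we have $0\le K'=L\big((p/L)'-q'\big)$, so $q'(w_-)<0$. By convexity, $q'<0$ for $w\le w_-$. It follows that the regions
\[
\Lambda_{\rm in}=\{w_0<w<w_s,\ q<v<p/L\},\qquad \Lambda_{\rm out}=\{w_s<w<w_-,\ p/L<v<q\}
\]
are forward invariant under \eqref{eq:field}, and that orbits in them tend monotonically to $P_s$. By \eqref{eq:qK}, $\Delta<0$ on $\Lambda_{\rm in}$ and $\Delta>0$ on $\Lambda_{\rm out}$.

\subsection{Behavior at $P_s$}

Put $X=K/(v-q)$ and $S=X-L$. Both regions correspond to $S>0$. We have $\dot w=KS/X$ and $dv/dw=-2v/S$. Substituting $v=q+K/X$ gives
\begin{equation}\label{eq:X}
K\frac{dX}{dw}=X\varphi(w,X),\qquad \varphi=q'X+K'+2q+\frac{2p}{S}.
\end{equation}
For $w_0\le w\le w_-$, the function $\varphi$ decreases from $+\infty$ to $-\infty$ on $X>L$. Let $\bar X(w)$ be its zero. Since $\int dw/K\to+\infty$ as $w\to w_s$ from either side, every orbit in the two regions satisfies $X\to X_s:=\bar X(w_s)$.

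Let $\chi=X/S>1$ at $(w_s,X_s)$. From $\dot w=KS/X$ and \eqref{eq:jac}, the eigenvalues at $P_s$ are $K'/\chi$ and $-2q\chi$, and the orbits arrive along the eigendirection of the first. Using $\varphi=0$ and $p=Lq$, we get at this point
\begin{equation}\label{eq:k}
k=\frac{2q\chi^2}{|K'|},\qquad |q'|S=2q\Big(1-\frac\chi k\Big),\qquad \partial_X(X\varphi)=(k-1)K'.
\end{equation}
Since $\partial_X\varphi<0$ and $K'<0$, this ratio $k$ exceeds $1$. So the direction of arrival is the slow one. From now on $x=w_s-w$.

\begin{lemma}\label{lem:node}
A solution of \eqref{eq:X} that tends to $X_s$ as $x\to0$ along a ray continues, for small $|x|$, to any sector of finite opening, with $X-X_s=O(|x|^\epsilon)$ for some $\epsilon>0$. The functions $v$ of two such solutions differ by $(A+o(1))x^k$, and $A=0$ only if they coincide. A solution with $X(w_s)=X_s$ that is $C^\infty$ near $w_s$ is analytic.
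\end{lemma}

\begin{proof}
For $y=X-X_s$ the equation reads $x\,dy/dx=(k-1)y+O(|x|+|y|^2)$. The first claim follows from Gr\"onwall's inequality in the variable $\log x$. A difference $D$ of two solutions satisfies $x\,dD/dx=(k-1+O(|x|^\epsilon))D$, which gives the second claim because $v=q+K/X$. Formal power series solutions of such an equation converge, by the theorem of Briot and Bouquet \cite{Hi}. So a smooth solution differs from an analytic one by a flat function, which must vanish by the second claim.
\end{proof}

\subsection{The orbit from $P_0$}

In the coordinates $(w,1/v)$, the system \eqref{eq:ODE} is analytic near $1/v=0$. Its only stationary point on that line is $P_0=(w_0,0)$, a saddle with eigenvalues $-3$ and $2$. Every profile must leave $P_0$ along the unstable manifold. Conversely, this manifold is parametrized analytically by $e^{2\xi}$, so it gives a solution that is smooth at $R=0$. Along it $Lv\to\frac35p(w_0)$ as $\xi\to-\infty$, so it lies in $\Lambda_{\rm in}$. We write it as $v=v_0(w)$, $w_0<w<w_s$. It depends analytically on $(\ell,r)$, and $X\to0$ on it as $w\to w_0$.

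\section{Outside the acoustic cone}\label{sec:outside}

\begin{lemma}\label{lem:outside}
Exactly one orbit $v=v_-(w)$ stays in $\Lambda_{\rm out}$ for all $w\in(w_s,w_-)$. It depends continuously on $(\ell,r)$. A solution of \eqref{eq:ODE} in $\Lambda_{\rm out}$ below $v_-$ exits through $S=0$ and tends to $P_\infty$ as $\xi\to\infty$. A solution above $v_-$ reaches $\Delta=0$ at a non-stationary point, where it ceases to be $C^1$.
\end{lemma}

\begin{proof}
Follow \eqref{eq:field} backward from a vertical segment across $\Lambda_{\rm out}$. Exit through the top and exit through the bottom are disjoint, open and non-empty conditions, so some orbit does neither. The slope $d\log v/dw=2(q-v)/(p-Lv)$ has $v$-derivative $-2K/(p-Lv)^2>0$. Hence the ratio of a higher solution to a lower one increases with $w$, and cannot tend to $1$ at $w_-$. This gives uniqueness, and uniqueness gives continuity. Orbits below $v_-$ must exit through $v=p/L$, that is $S=0$, and orbits above it through $v=q$.

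A lower orbit enters the set
\[
\{0<v<q(w_s),\ w<w_-,\ \text{and } v<p/L\text{ if }w>w_s\}.
\]
This set is invariant under the backward flow, and $v<q$ and $\Delta>0$ on it. There $w$ stays bounded and $v$ decreases to $0$. On $v=0$ the backward flow attracts every $w<1$ to $0$. So the orbit tends to $P_\infty$, and $\xi\to\infty$ because $\Delta\to1$.

On an upper orbit, $v$ and $w$ both increase after the exit, as long as $w<w_-$. If $w_-=\bar w_s$, the orbit therefore meets $\Delta=0$ before $w_-$. Otherwise it may pass $w_e$, with $v>p/L$. This inequality persists on $(w_e,\bar w_s)$, where $p/L>q$, so $w$ keeps increasing. The curves $v=p/L$ and $\Delta=0$ meet at $\bar P_s$, which in this case is a sink of \eqref{eq:field} by \eqref{eq:jac}. A backward orbit cannot converge to it, and so meets $\Delta=0$ earlier.
\end{proof}

We call $v_-$ the \emph{separatrix}. Continue $v_0$ and $v_-$ to a small half-disc in $\im x\geq0$, and define $I=I(\ell,r)$ by
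\begin{equation}\label{eq:I}
v_0-v_-=(I+o(1))\,x^k,\qquad x\to0,\quad 0\le\arg x\le\pi .
\end{equation}
The estimates in Lemma \ref{lem:node} are locally uniform in the parameters, so $I$ is continuous.

\begin{proposition}\label{prop:criterion}
We have $\im I=0$ if and only if $v_-$ is real for small $x>0$. If $I\ne0$, a profile exists if and only if $Ie^{i\pi k}$ is real and negative.
\end{proposition}

\begin{proof}
Since $v_0$ is real for $x>0$, the first claim is Lemma \ref{lem:node} applied to $v_-$ and its conjugate. In the same way, $Ie^{i\pi k}\in\R$ if and only if $v_0$ is real for small $x<0$. By reflection, this means that $v_0$ is analytic at $x=0$.

Along $v_0$, both $\dot w$ and $\Delta=-\frac2\ell(w-w_s)(w-\bar w_s)-K/X$ vanish to exactly first order at $w_s$. So $P_s$ is reached at a finite $\xi$, with $dw/d\xi>0$. By Lemma \ref{lem:node}, the solution continues smoothly through $P_s$ if and only if $v_0$ is analytic there. It then enters $\Lambda_{\rm out}$, below $v_-$ if $Ie^{i\pi k}<0$ and above $v_-$ if $Ie^{i\pi k}>0$. Now apply Lemma \ref{lem:outside}.
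\end{proof}

\section{The range $r<r_3$}\label{sec:low}

\begin{proof}[Proof of Theorem \ref{th:first}]
Suppose that a profile exists. Its function $X(w)$ is analytic at $w_s$. Let $X_1=X'(w_s)$.

\emph{Step 1: $k>2$.} At fixed $X$ we have
\begin{equation}\label{eq:phiw}
\partial_w\varphi=q''S+p''-4q'+\frac{2p'}S+\frac{6p}{S^2}.
\end{equation}
Let $w_0\le w\le w_s$. Then $q'\le-2(1-w)$, and $r-1<2(1-w)$ by \eqref{eq:vieta}. Hence $p''-4q'\ge6-2r-2w>3-r>1$. If $p'<0$, then $(p')^2\le w^2(1+r-2w)^2\le6p$. Thus $1+2p'/S+6p/S^2\ge0$, and $\partial_w\varphi>0$ for $S>0$.

Therefore $\bar X'>0$. Since $X$ starts from $0<\bar X(w_0)$, it stays below $\bar X$ and increases, so $X_1\ge0$. Differentiating \eqref{eq:X} at $w_s$ gives
\begin{equation}\label{eq:X1}
(k-2)|K'|X_1=X\,\partial_w\varphi>0 .
\end{equation}
Hence $k>2$.

\emph{Step 2: the tangent line.} Suppose that $2<k<3$. Put $\hat X=X_s+X_1(w-w_s)$ and $\hat S=\hat X-L$. Lemma \ref{lem:line} shows that $X_1>3$, $w_e<\bar w_s$ and $\varphi(w_e,\hat X(w_e))<0$. The residual $\mathcal R=\hat X\varphi(w,\hat X)-KX_1$ vanishes to second order at $w_s$, and $\hat S\mathcal R$ is a quartic polynomial. So
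\[
\hat S\mathcal R=(w-w_s)^2Q(w)
\]
for a quadratic $Q$. Its leading coefficient is $2X_1(X_1-2)\big((1+\frac2\ell)(X_1-3)+1\big)>0$, so $Q$ is convex. Also $Q(w_e)<0$.

Let $D=X-\hat X$. At a zero of $D$ other than $w_s$ we have $KD'=\mathcal R$. If $\mathcal R_i(w-w_s)^i$ is the first non-zero Taylor term of $\mathcal R$, then by \eqref{eq:k} that of $D$ is
\begin{equation}\label{eq:D}
-\frac{\mathcal R_i\,(w-w_s)^i}{(i+1-k)|K'(w_s)|}.
\end{equation}
As $i\geq2$ and $k<3$, the functions $D$ and $\mathcal R$ have opposite signs near $w_s$.

\emph{Step 3: the case $Q(w_s)<0$.} Then $\mathcal R<0$ and $K<0$ on $(w_s,w_e)$. So $D>0$ as long as the orbit stays in $\Lambda_{\rm out}$, and the orbit cannot exit through $S=0$. By Lemma \ref{lem:outside}, it either breaks down or is the separatrix, which tends to $P_e$ as $\xi\to\infty$. Neither is possible for a profile.

\emph{Step 4: the case $Q(w_s)\ge0$.} By convexity, $Q>0$ on $(-\infty,w_s)$. So $D<0$ just to the left of $w_s$. This persists on $(w_0,w_s)$, since $D'=\mathcal R/K>0$ at any zero there. Hence $\hat X(w_0)\ge0$, and $\hat X$ vanishes at some $w\le w_0$. At that point $\hat S\mathcal R=LKX_1\le0$, which contradicts $Q>0$.
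\end{proof}

\section{The monatomic gas}\label{sec:mono}

In this section $\ell=3$, so that $w_-=w_e=r/2$. We write $\HH$ for the open upper half-plane. The goal is the following.

\begin{proposition}\label{prop:mono}
For $\ell=3$ and every $r\in(1,r^*)$ we have $\im I<0$.
\end{proposition}

\subsection{The reduced equation}

Define
\[
a=\frac{w}{\sqrt{3v}},\quad b=\frac{r-w}{\sqrt{3v}},\qquad \alpha=\frac{1-a}{1+a},\quad\beta=\frac{1-b}{1+b},\qquad z=\alpha\beta,\quad s=\frac\beta\alpha .
\]
The pair $(z,s)$ is invariant under $(a,b)\mapsto(1/a,1/b)$, and $P_e$ is the point $a=b=1$. By Lemma \ref{lem:reduce}, orbits satisfy
\begin{equation}\label{eq:s}
z\Big(4-s-\frac1s\Big)\frac{ds}{dz}=2\mu s-c\,(1-s^2),\qquad c=\frac{1+z}{1-z},\qquad \mu=\frac{3(2-r)}r\in(\sqrt3,3).
\end{equation}
Put $s_*=2-\sqrt3$. Define $s_0\in(0,s_*)$ by $2\mu=1/s_0-s_0$, and $z_*\in(0,1)$ by $c(z_*)=\mu/\sqrt3$. Near $(0,s_0)$ the equation has the form $zs'=-A_1(s-s_0)+A_2z+\dots$ with $A_1,A_2>0$. It therefore has a unique holomorphic solution with $s(0)=s_0$, and $s'(0)>0$. From now on $s(z)$ denotes this solution.

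\begin{lemma}\label{lem:positive}
The solution $s$ extends to $[0,z_*)$ and tends to $s_*$ at $z_*$. Its graph over $(0,z_*)$ is the image of the separatrix, and $(z_*,s_*)$ is the image of $P_s$.
\end{lemma}

\begin{proof}
Put $H=\frac12(\frac1s-s)$ and $C=\frac12(\frac1s+s)$. Then $zH'=-C(cH-\mu)/(C-2)$ and $zc'=(c^2-1)/2$. We claim that
\[
\mu<cH\qquad\text{and}\qquad c(H+\sqrt3)<2\mu\qquad\text{for }0<z<z_* .
\]
Both hold for small $z$. The first gives $H>\sqrt3$, so $C>2$ and the equation stays regular. If $cH=\mu$, then $H'=0$ and $(cH)'>0$. If $c(H+\sqrt3)=2\mu$, then $cH-\mu=c(H-\sqrt3)/2$ and
\[
z\big(c(H+\sqrt3)\big)'=\frac{(c^2-1)(H+\sqrt3)^2-c^2C(C+2)}{2(H+\sqrt3)}<0 .
\]
Here we used $c^2<3$ and $(H+\sqrt3)^2\le\frac43(C+1)^2\le\frac32C(C+2)$. This proves the claim, and it follows that $H\to\sqrt3$ at $z_*$.

Taking $\alpha=\sqrt{z/s}$ and $\beta=\sqrt{zs}$ gives an orbit of \eqref{eq:field} that leaves the saddle $P_e$ into $w<r/2$. This is the separatrix, which ends at $P_s$.
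\end{proof}

The second function we need is
\[
G=\frac{s-s_0}{z\,(s+s_0)},\qquad\text{together with}\qquad m=\frac{1-G}{s_0(1+G)}=\frac{s_0c-s}{s_0(cs-s_0)} .
\]
We have
\begin{equation}\label{eq:sm}
s-m=\frac{2\mu s-c(1-s^2)}{cs-s_0},\qquad 1-ms=\frac{s^2-s_0^2}{s_0(cs-s_0)} .
\end{equation}
Since $1+zG'/G=2s_0zs'/(s^2-s_0^2)$, equation \eqref{eq:s} becomes
\begin{equation}\label{eq:G1}
\Big(1+\frac{zG'}G\Big)\Big(4-s-\frac1s\Big)=\frac{2(s-m)}{1-ms}.
\end{equation}
Equivalently,
\begin{equation}\label{eq:G2}
\frac{zG'}G=\frac{(1-s)(3-s)\,(m_0(s)-m)}{(1-ms)(4-s-1/s)},\qquad m_0(s)=\frac{1-3s}{s(3-s)}=\frac1{3s}-\frac8{3(3-s)} .
\end{equation}

\subsection{Continuation to the upper half-plane}

\begin{lemma}\label{lem:negative}
The functions $s$ and $G$ are holomorphic near the arc $[-\infty,0]$ of the Riemann sphere. They are real on it and have positive derivatives, where at $\infty$ we use the coordinate $-1/z$.
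\end{lemma}

\begin{proof}
Let $N=2\mu s-c(1-s^2)$. For small $z<0$ we have $0<s<s_0$ and $N>0$. At a zero of $N$ we would have $s'=0$ and $N'=-c'(1-s^2)<0$, so $N$ cannot vanish as $z$ decreases. Also $s\equiv0$ solves $zs'=sN/(4s-s^2-1)$. Hence $0<s<s_0$ and $s'>0$ on $(-\infty,0)$.

As $z\to-\infty$ we have $c\to-1$, so $s$ decays like a power of $|z|$. In the variable $\zeta=1/z$ the equation is $\zeta\,ds/d\zeta=s(1+O(|s|+|\zeta|))$. Thus $zs$ has a finite negative limit and solves a regular equation at $\zeta=0$. So $s$ and $G$ are holomorphic at $\infty$, where each is asymptotic to a positive multiple of $-1/z$.

On $(-\infty,0]$ we have $G>0$, so $|m|<1/s_0$ and $1-ms>0$. Put $f=m_0(s)-m$. By \eqref{eq:G2}, $zG'=-B_1f$ and $zm'=B_2f$ for positive continuous functions $B_1,B_2$. So $f(0)=0$ and
\[
zf'+B_2f=z\,(m_0\circ s)',\qquad (m_0\circ s)'<0 .
\]
Thus $f'<0$ at every zero of $f$, including $z=0$. Hence $f>0$ for $z<0$, and $G'>0$ on $(-\infty,0]$.
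\end{proof}

\begin{lemma}\label{lem:pick}
The solution $s$ extends holomorphically to $\HH$, with $\im s>0$ and $\im G>0$.
\end{lemma}

\begin{proof}
Let $\phi$ be the infimum of the angles $\phi'>0$ for which the conclusion holds on the sector $\phi'<\arg z<\pi$. By Lemma \ref{lem:negative}, $\phi<\pi$, and the conclusion holds in $\HH$ near $0$ and near $\infty$. Suppose that $\phi>0$. On the sector $\phi<\arg z<\pi$ the two inequalities say
\begin{equation}\label{eq:lens}
\arg z<\arg\frac{s-s_0}{s+s_0}<\pi .
\end{equation}
So $s$ takes values in a compact circular segment that meets $\R$ in $[-s_0,s_0]$. This set avoids the roots $2\pm\sqrt3$ of $Z(s)=4s-s^2-1$. The equation $zs'=sN/Z$ is regular there, so $s$ extends across the ray $\arg z=\phi$. By compactness, we obtain a contradiction once we show that both inequalities are strict at each point $z$ of this ray.

We use an elementary fact. If $F$ is holomorphic near $z$, real at $z$, and $\im F\ge0$ on the side $\arg z>\phi$, then $zF'(z)$ is real and non-negative.

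Suppose that $s(z)$ is real. Then $|s|\le s_0$, and $s\ne0$ by uniqueness. Since $c(z)\notin\R$, the number $zs'=sN/Z$ is not real. This is a contradiction, so $\im s>0$.

Suppose that $G(z)$ is real. It is a quotient of two numbers in $\HH$, so it is positive. Then $m$ is real and $\lambda:=1+zG'/G\ge1$. Solving \eqref{eq:G1} for $m$ gives
\[
m=\frac{\lambda Z(s)-2s^2}{s\,(\lambda Z(s)-2)} .
\]
The roots of $\lambda Z=2$ are $s_1\in(0,1]$ and $s_2\ge3$. Expanding in partial fractions,
\[
m=\frac{\lambda}{\lambda+2}\,\frac1s+\sum_{i=1,2}\frac{1-s_i^2}{\lambda s_i(2-s_i)}\,\frac1{s-s_i}.
\]
All three coefficients are non-negative and the first is positive. Since $\im s>0$, we get $\im m<0$, a contradiction.
\end{proof}

\subsection{Boundary values beyond the node}

The next lemma includes the endpoint $\mu=\sqrt3$, where $z_*=0$ and $s_0=s_*$.

\begin{lemma}\label{lem:nonreal}
Let $\sqrt3\le\mu<3$, and let $s$ solve \eqref{eq:s} on $\HH$ with $\im s\ge0$ and $\im G\ge0$. Then $s$ cannot extend holomorphically to an interval $(z_*,z_*+\epsilon)$ with real values tending to $s_*$ at $z_*$.
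\end{lemma}

\begin{proof}
Suppose that it does. By \eqref{eq:s} and \eqref{eq:G2}, neither $s$ nor $G$ is constant. So both have positive derivative wherever they extend to the real axis with real values. In particular $s>s_*\geq s_0$ and $G>0$ there, and $1-ms>0$ by \eqref{eq:sm}.

Equation \eqref{eq:s} is regular for $z_*<z<1$ and $s_*<s\le1$. At $s=1$, \eqref{eq:G2} would give $G'=0$. So the real solution exists on all of $(z_*,1)$, with $s_*<s<1$. There $G'>0$ gives $m<m_0(s)$, and $s'>0$ gives $c(1-s^2)<2\mu s$. As $z\to1$ we have $c\to\infty$, so $s\to1$. Hence $m\to1$ and $m_0(s)\to-1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mono}]
Each of the maps $(x,v)\mapsto(a,b)\mapsto(\alpha,\beta)\mapsto(z,s)$ has positive Jacobian at $P_s$. By \eqref{eq:zs}, $\partial_s\dot z\ne0$ there, so the $s$-axis is not an eigendirection. On the separatrix, $x<0$ and $z<z_*$. Hence $z-z_*=(c_1+o(1))x$ along $v_0$ and $v_-$, with $c_1>0$.

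The continuation of $v_-$ through $\im x>0$ therefore corresponds to the function $s$ of Lemma \ref{lem:pick}. In particular, $s$ extends to an interval $(z_*,z_*+\epsilon)$ and tends to $s_*$ at $z_*$. Let $\tilde s(z)$ be the image of $v_0$, which is real on this interval. By \eqref{eq:I} and the sign of the Jacobian,
\[
\tilde s-s=(c_2I+o(1))(z-z_*)^k,\qquad c_2>0 .
\]
Since $\im s\ge0$, we get $\im I\le0$. If $\im I=0$, then $s$ is real on such an interval by Proposition \ref{prop:criterion}, contrary to Lemma \ref{lem:nonreal}.
\end{proof}

\section{The limit $r\to r^*$}\label{sec:limit}

Continuity of $I$ extends Proposition \ref{prop:mono} to nearby $\ell$ for finitely many windows at a time. To cover all windows we study the \emph{corner} $(\ell,r)=(3,3-\sqrt3)$, where the three roots of $K$ merge.

\begin{proposition}\label{prop:corner}
We have $\im I\ne0$ for all $(\ell,r)$ with $r<r^*$ that are close enough to the corner.
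\end{proposition}

\begin{proof}
\emph{Step 1: a uniform continuation of the separatrix.} The construction follows that of sectorial center manifolds in \cite{RT,Kl}. Write $K=2(1+\frac3\ell)x(x+b_1)(x+b_2)$, where $0<b_1\le b_2$ are small, or $b_1=b_2=0$ at the corner. Let $X_*$ and $-\lambda_*<0$ be the values of $X_s$ and $\partial_X(X\varphi)(w_s,X_s)$ at the corner. With $y=X-X_*$ and $\tau=-\lambda_*\int_x^\infty dx/K$, equation \eqref{eq:X} becomes
\[
\frac{dy}{d\tau}=\Psi(x,y),\qquad \Psi=-X\varphi/\lambda_* .
\]
Choose $\delta>0$ small. Then choose $\delta_1>0$ and the parameter neighborhood so small that
\[
|\partial_y\Psi-1|\le\tfrac1{10},\qquad |\Psi(x,0)|\le\tfrac\delta{10},\qquad \re S>0\qquad\text{for }|x|\le\delta_1,\ |y|\le\delta .
\]

By the Schwarz--Christoffel formula, $\tau$ maps $\im x>0$ conformally onto a slit strip $\{-h'<\im\tau<h\}\setminus(-\infty,0]$. Here $h,h'\in(0,\infty]$ tend to $\infty$ at the corner. The axis $x>0$ goes to the upper side of the slit, and $(-b_1,0)$ goes to the line $\im\tau=h$. The inverse $x(\tau)$ depends continuously on the parameters, up to the corner. Fix $M$ such that $|\tau|\ge M$ implies $|x|\le\delta_1$ for all parameters under consideration. Shrink the neighborhood so that $h>3M$, and put
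\[
\mathcal W=\{0\le\im\tau\le h,\ |\tau|\ge3M\}.
\]

Join $\tau\in\mathcal W$ to $\re\tau=+\infty$ as follows. If $\re\tau<0$ and $\im\tau<2M$, first move in the direction $e^{i\pi/3}$ up to height $2M$. Then move horizontally. This path stays in $|\tau|\ge M$. When it is traversed backward, the disc $|y|\le\delta$ is invariant, and differences of solutions contract at rate at least $\frac12-\frac1{10}$. So exactly one solution satisfies $|y|\le\delta$ along the whole path. Let $y_-(\tau)$ be its value at the initial point. By the contraction, $y_-$ depends continuously on the parameters, up to the corner.

Translating the path shows that $y_-$ is holomorphic and solves the equation. Indeed, $\partial_\tau y-\Psi$ is a bounded solution of the linearized equation along the path, so it vanishes. On the line $\im\tau=h$, uniqueness shows that $y_-$ is real. It gives an orbit in $\Lambda_{\rm out}$ over all of $(w_s,w_-)$, which is the separatrix. So $y_-$ is the continuation of $v_-$ used in \eqref{eq:I}.

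\emph{Step 2: at the corner, $y_-$ is not real for small $x>0$.} Let $\ell=3$ and $\tilde x=r/2-w$, so that $K=4\tilde x(\tilde x^2-b_1^2)$. The strip $0\le\im\tau\le h$ corresponds to the quadrant $0\le\arg\tilde x\le\frac\pi2$. For small $b_1$, the set $\mathcal W$ covers a fixed small quarter-disc, apart from the zeros of $K$. On it,
\[
b-a=\frac{2\tilde x}{\sqrt{3v}},\qquad v(1-ab)=2\tilde x\Big(1-w+\frac{2(\tilde x^2-b_1^2)}X\Big),\qquad \frac{1-s}{1+s}=\frac{b-a}{1-ab}.
\]
Also $\alpha,\beta=O(\tilde x)$ and $\alpha(1-s)=\frac12(1+\alpha)(1+\beta)(b-a)$. Hence, along $y_-$ and as $|\tilde x|+b_1\to0$,
\begin{equation}\label{eq:asym}
s=s_*+o(1),\qquad z=s\alpha^2=(c_3+o(1))\tilde x^2,\qquad c_3>0 .
\end{equation}

Write $s_\mu$ for the function of Lemma \ref{lem:pick}. For $r<r^*$ the identity $s(\tilde x)=s_\mu(z(\tilde x))$ holds near $\tilde x=0$. It continues along a fixed initial segment of the ray $\arg\tilde x=\frac\pi4$, on which $z\in\HH$ by \eqref{eq:asym}. By \eqref{eq:lens} and Montel's theorem, a sequence of the $s_\mu$ converges on $\HH$ as $\mu\downarrow\sqrt3$. The limit $s_\infty$ satisfies the same identity on the ray. It solves \eqref{eq:s} with $\mu=\sqrt3$, and has $\im s_\infty\ge0$ and $\im G\ge0$.

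Suppose that $y_-$ is real for small $\tilde x>0$ at the corner. By reflection and Cauchy's estimates, $\tilde x\,z'(\tilde x)/z\to2$ as $\tilde x\to0$ in $|\arg\tilde x|\le\frac\pi4$. So $z$ maps a small sector $0<\arg\tilde x\le\frac\pi4$ into $\HH$, and the identity continues down to the real axis. Then $s_\infty$ extends to an interval $(0,\epsilon)$ with real values tending to $s_*$ at $0$. This contradicts Lemma \ref{lem:nonreal}.

\emph{Step 3.} Pick $\tau_0<-3M$ with $y_-(\tau_0)\notin\R$ at the corner. The same holds for nearby parameters. A solution that is real at one point of the negative $\tau$-axis is real all along it. So $v_-$ is not real for small $x>0$, and Proposition \ref{prop:criterion} gives $\im I\ne0$.
\end{proof}

\section{Proof of Theorems \ref{th:main} and \ref{th:parity}}\label{sec:proofs}

By Proposition \ref{prop:corner}, there is $r'<3-\sqrt3$ such that $\im I\ne0$ on $[r',r^*)$ for all $\ell$ near $3$. By Proposition \ref{prop:mono} and compactness, $\im I<0$ on $[\frac{11}{10},r']$ for all $\ell$ near $3$. Also $r_3>\frac{11}{10}$ for such $\ell$, since $6-2\sqrt6>\frac{11}{10}$. So there is an open interval $J\ni\frac53$ such that
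\[
\im I<0\qquad\text{for all }\gamma\in J\text{ and }r_3\le r<r^* .
\]

\begin{proof}[Proof of Theorem \ref{th:main}]
Write $I=|I|e^{-i\pi\theta}$, where $\theta=\theta(r)\in(0,1)$ is continuous. By Proposition \ref{prop:criterion}, a profile with $r\ge r_3$ exists exactly when
\[
k(r)-\theta(r)\quad\text{is an odd integer}.
\]
If this integer is $n$, then $n<k(r)<n+1$. Together with Theorem \ref{th:first}, this proves the second assertion. For odd $n\ge3$, the function $k-\theta$ is less than $n$ at $r_n$ and greater than $n$ at $r_{n+1}$. So it equals $n$ somewhere in the window.

It remains to prove finiteness. The set of $r$ for which $v_0$ is analytic at $P_s$ is locally the zero set of a real-analytic function of $r$, namely the imaginary part of the continued $v_0$ at a fixed small $x<0$. Hence this set is either discrete in $(1,r^*)$ or all of it. It omits $r_3$, where $Ie^{i\pi k}=-I\notin\R$. So it meets each $[r_n,r_{n+1}]$, $n\geq3$, in a finite set.
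\end{proof}

\begin{proof}[Proof of Theorem \ref{th:parity}]
Let $v_a$ be a real-analytic solution through $P_s$ in the slow direction. For $k\notin\mathbb N$ there is exactly one. Write $v_a-v_-=(I_a+o(1))x^k$ as in \eqref{eq:I}. Since $v_a-v_0$ is real for $x>0$, we have $\im I_a=\im I<0$. Since $v_a-v_-$ is real for $x<0$, the number $A=I_ae^{i\pi k}$ is real. Thus
\[
A\sin\pi k=-\im I_a>0 .
\]
This is impossible for integer $k$. For $n<k<n+1$ it places $v_a$ below the separatrix when $n$ is odd, and above it when $n$ is even. Lemma \ref{lem:outside} completes the proof.
\end{proof}

\appendix

\section{Auxiliary lemmas}\label{sec:aux}

\begin{lemma}\label{lem:reduce}
For $\ell=3$, the flow \eqref{eq:field} satisfies
\begin{equation}\label{eq:zs}
\frac{\dot z}z=-v(a+b)\Big(4-s-\frac1s\Big),\qquad \frac{\dot s}s=v(a+b)\Big(c\Big(\frac1s-s\Big)-2\mu\Big).
\end{equation}
\end{lemma}

\begin{proof}
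Put $\nu=1-ab$, $E=4-s-1/s$ and $B=3(b-(r-1)a)/r$. Then $1-w=B\sqrt{v/3}$ and $r-2w=(b-a)\sqrt{3v}$. The field can be written as
\[
\dot w=3v\big(r-2w-(1-w)\nu\big),\qquad \frac{\dot v}{2v}=(1-w)(r-2w)-v\nu .
\]
It follows that
\[
\dot a=v\big(3(b-a)+a\nu-B(1-a^2)\big),\qquad \dot b=v\big(3(a-b)+b\nu+B(1-b^2)\big).
\]
Since $\dot\alpha/\alpha=-2\dot a/(1-a^2)$, and likewise for $\beta$, this gives
\[
\frac{\dot\alpha}\alpha=-v\Big(\frac1s-s+bE-2B\Big),\qquad \frac{\dot\beta}\beta=-v\Big(s-\frac1s+aE+2B\Big).
\]
The sum is the first equation in \eqref{eq:zs}. The difference is the second, because
\[
4B=2\mu(a+b)+6(b-a),\qquad (b-a)\Big(2+s+\frac1s\Big)=\nu\Big(\frac1s-s\Big),\qquad c=\frac{1+ab}{a+b}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:line}
Let $\ell>0$ and $2<k<3$. Let $X_1$ be given by \eqref{eq:X1}, and let $\hat X=X_s+X_1(w-w_s)$. Then $X_1>3$, $w_e<\bar w_s$ and $\varphi(w_e,\hat X(w_e))<0$.
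\end{lemma}

\begin{proof}
\emph{Position of $P_e$.} We first evaluate everything at $(w_s,X_s)$. Put $V=1-w_s$, $d=w_e-w_s$ and $\omega=(\bar w_s-w_s)/V\in(0,1)$. By \eqref{eq:qK},
\[
q=V^2,\qquad |q'|=2V\big(1+\tfrac\omega\ell\big),\qquad |K'|=2\omega V\big(1+\tfrac3\ell\big)d,\qquad \big(1+\tfrac3\ell\big)d=V-\tfrac L\ell<V .
\]
So \eqref{eq:k} gives
\[
\frac{\chi^2}k=\frac{\omega(\ell+3)d}{\ell V}<\omega,\qquad S=\frac{\ell V}{\ell+\omega}\Big(1-\frac\chi k\Big).
\]
Hence $\chi<\sqrt k$ and $\omega>\frac13$. Since $L=(\chi-1)S$,
\[
\frac Ld=\frac{(\chi-1)(k-\chi)}{\chi^2}\cdot\frac{\omega(\ell+3)}{\ell+\omega}\le\frac{3(\chi-1)(3-\chi)}{\chi^2}\le1 .
\]
By \eqref{eq:vieta}, $\ell(r-1)<2w_s$, so $L>w_s$. Therefore $w_e>2w_s$, and $j:=\ell(r-1)/w_e$ lies in $(0,1)$.

\emph{The slope.} Insert $p=Lq$, $p'=K'+3q+Lq'$ and \eqref{eq:k} into \eqref{eq:phiw}. This gives
\[
S\,\partial_w\varphi=q''S^2+p''S+q\big(2\chi+12(1-\chi/k)\big).
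\]
We have $r-1=2V^2(1-\omega)<\frac43V$, so $-p''<4V+2(r-1)<\frac{20}3V$. Then \eqref{eq:X1} yields
\[
X_1=\frac{kS\,\partial_w\varphi}{2q\chi(k-2)}>\frac1{k-2}\Big(k+(\sqrt k-1)\frac{6+8\ell}{1+3\ell}\Big)>3+(\sqrt3-1)\frac{6+8\ell}{1+3\ell}>3+\frac4{1+\ell}.
\]
The last step holds because $\sqrt3-1>0.73$ and $0.38-1.78\ell+5.84\ell^2>0$. At $w_s$ we have $S/L=1/(\chi-1)>\frac43$. Since $\hat X-L$ has slope $X_1-3$ and $L$ has slope $3$, we obtain
\[
\eta:=\frac{\hat X-L}{L}\Big|_{w=w_e}>\frac4{3(1+\ell)} .
\]

\emph{The value at $w_e$.} Put $\kappa=r/(\ell+3)$. At $w_e=\ell\kappa$ we have $r-w=3\kappa$, $1-w=(3-j)\kappa$, $L=\ell(3-j)\kappa$ and $q=3\kappa^2$. So $q<(1-w)^2$, which means $w_e<\bar w_s$. At a root of $K$ we have $\varphi=q'S+p'-q+2qL/S$. Hence
\[
\frac{\varphi(w_e,\hat X(w_e))}{q}=-\eta\,(3-j)\Big(2-j+\frac{\ell(4-j)}3\Big)+2-j-\ell\Big(2-\frac j3\Big)+\frac2\eta .
\]
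The right side decreases in $\eta$. At $\eta=\frac4{3(1+\ell)}$ it increases in $j\in[0,1]$, and at $j=1$ it equals $-\frac{1+\ell}6<0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bi} A. Biasi, \emph{Self-similar solutions to the compressible Euler equations and their instabilities}, arXiv:2104.05728.
\bibitem{BCG} T. Buckmaster, G. Cao-Labora and J. G\'omez-Serrano, \emph{Smooth imploding solutions for 3D compressible fluids}, arXiv:2208.09445.
\bibitem{BCG2} T. Buckmaster, G. Cao-Labora and J. G\'omez-Serrano, \emph{Smooth self-similar imploding profiles to 3D compressible Euler}, Quart. Appl. Math. 81 (2023), 517--532; arXiv:2301.10101.
\bibitem{CGSS} G. Cao-Labora, J. G\'omez-Serrano, J. Shi and G. Staffilani, \emph{Non-radial implosion for compressible Euler and Navier--Stokes in $\mathbb T^3$ and $\R^3$}, arXiv:2310.05325.
\bibitem{CSV} J. Chen, S. Shkoller and V. Vicol, \emph{Smooth and stable Euler implosions}, arXiv:2605.00808.
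\bibitem{CRS} S. Cicortas, I. Rodnianski and E. Sandine, \emph{Instability of self-similar implosions for the compressible Euler equations}, arXiv:2611.07762.
\bibitem{Gu} G. Guderley, \emph{Starke kugelige und zylindrische Verdichtungsst\"o\ss e in der N\"ahe des Kugelmittelpunktes bzw. der Zylinderachse},Luftfahrtforschung 19 (1942), 302--311.
\bibitem{Hi} E. Hille, \emph{Ordinary Differential Equations in the Complex Domain}, Wiley, 1976.
\bibitem{Kl} M. Klime\v s, \emph{Confluence of singularities of non-linear differential equations via Borel--Laplace transformations}, arXiv:1307.8383.
\bibitem{KS} K. U. Kristiansen and P. Szmolyan, \emph{Analytic weak-stable manifolds in unfoldings of saddle-nodes}, arXiv:2403.01488.
\bibitem{MRRS1} F. Merle, P. Rapha\"el, I. Rodnianski and J. Szeftel, \emph{On the implosion of a compressible fluid I: Smooth self-similar inviscid profiles}, Ann. of Math. 196 (2022), 567--778.
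\bibitem{MRRS2} F. Merle, P. Rapha\"el, I. Rodnianski and J. Szeftel, \emph{On the implosion of a compressible fluid II: Singularity formation}, Ann. of Math. 196 (2022), 779--889.
\bibitem{RT} C. Rousseau and L. Teyssier, \emph{Analytical moduli for unfoldings of saddle-node vector fields}, arXiv:math/0702214.
\bibitem{Se} D. Serre, \emph{Solutions classiques globales des \'equations d'Euler pour un fluide parfait compressible}, Ann. Inst. Fourier 47 (1997), 139--153.
\bibitem{SWWZ} F. Shao, S. Wang, D. Wei and Z. Zhang, \emph{Blow-up of the 3-D compressible Navier--Stokes equations for monatomic gases}, arXiv:2501.15701.
\end{thebibliography}

\end{document}
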